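\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nv}{\nabla^{\mathrm{v}}}
\newcommand{\nh}{\nabla^{\mathrm{h}}}
\newcommand{\smnoind}{\smallskip\noindent}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\IM}{Im}

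\begin{document}

\title[Reconstruction from tolerance relations]{Reconstruction of Riemannian manifolds from operator systems of tolerance relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a connected complete Riemannian manifold of dimension at least two, and let $E(M,\ep)$ be the operator system that Connes and van Suijlekom associate with the tolerance relation $d(x,y)<\ep$.
We show that, for every sufficiently small $\ep$, this single operator system determines $M$ up to isometry among all connected complete Riemannian manifolds.
So do its dual $E(M,\ep)^\rd$, its bidual and its stabilization.
Its automorphism group is $(L^\infty(M;\BT)/\BT)\rtimes \Isom(M)$.
No compactness, bounded geometry or genericity is assumed.
When $M$ is compact, it suffices that $18\ep$ be less than the convexity radius.

The main step is a Riemannian version of the Beckman--Quarles theorem: for such $\ep$, a bijection from $M$ onto a connected complete Riemannian manifold that preserves the relation $d(x,y)<\ep$ in both directions is an isometry.
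We also show that both results fail for Finsler metrics, even arbitrarily close to the round sphere.
\end{abstract}

\maketitle

\section{Introduction and Notations}

In \cite{CvS2} (see also \cite{CvS}), Connes and van Suijlekom proposed to describe a metric space observed at a finite resolution $\ep$ by an operator system: the closure of the integral operators whose kernels are supported in the relation $d(x,y)<\ep$.
The main question raised in the introduction of \cite{CvS2} is how much of the metric structure can be determined from this operator system.
For path metric spaces, they found its pure states, its $C^*$-envelope (the compact operators) and its propagation number (which gives the diameter up to an error $\ep$).
Jia and Ng brought these systems into the duality theory of \cite{Ng}, and proved that the dual operator system determines the system itself (\cite[Corollary 6.12(d)]{JN}; see also \cite{NT}).
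These results leave open whether the system, or its dual, determines the space.

The first aim of this article is to answer the question of Connes and van Suijlekom for Riemannian manifolds: at a small but fixed resolution, \emph{nothing is lost}.
The second aim is to prove the geometric rigidity theorem on which this answer rests.

Throughout, a \emph{manifold} is a connected complete smooth Riemannian manifold of positive dimension without boundary, equipped with its Riemannian measure.
For a manifold $M$ and $\ep>0$, we put
$$R_\ep:=\{(x,y)\in M\times M: d(x,y)<\ep\},$$
and denote by $E(M,\ep)\subseteq \CK(L^2(M))$ the norm closure of the integral operators with kernels in $C_c(R_\ep)$.
We write $\inj$ and $\conv$ for the injectivity radius and the convexity radius.

\begin{defn}\label{defn:adm}
Let $M$ be a manifold with $\dim M\geq 2$.
A number $\ep>0$ is \emph{admissible} for $M$ if at least one of the following holds.
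\begin{enumerate}[label=\ \ A\arabic*).]
\item There is $o\in M$ such that, at every point within distance $10^9\ep$ of $o$, the injectivity radius is at least $10^9\ep$ and the sectional curvatures have absolute value at most $(10^9\ep)^{-2}$.
\item $M$ is compact and $18\ep<\conv(M)$.
\end{enumerate}
\end{defn}

For any such $M$, every sufficiently small $\ep$ satisfies (A1).
Notice that (A1) concerns only one ball.
Elsewhere, $M$ may have unbounded curvature, or handles much smaller than $\ep$.

For the first aim, let $\ep$ be admissible for $M$ and let $N$ be an arbitrary manifold.
We will show in Theorem \ref{thm:main} that
\begin{itemize}
\item $E(M,\ep)\cong E(N,\ep)$ if and only if $M$ and $N$ are isometric;
\item the same is true for the duals, the biduals and the stabilizations of these operator systems;
\item every isomorphism from $E(M,\ep)$ onto $E(N,\ep)$ is given by an isometry followed by a measurable gauge transformation.
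\end{itemize}
For finite graphs, Ortiz and Paulsen \cite{OP} proved that the operator system determines the relation.
Section \ref{sec:os} contains a continuous analogue of this fact.
The main difficulty lies in the passage from the relation to the metric.

This passage is our second aim, and it is a form of A.~D.~Aleksandrov's problem on maps that preserve a single distance.
Such maps are isometries in Euclidean spaces of dimension at least two, by the theorem of Beckman and Quarles \cite{BQ}.
Berestovski\u{\i} \cite{Be} and Andreev \cite{An,An2} treated bijections of simply connected spaces of negative and of non-positive curvature.
Mainkar and Schmidt \cite{MS} conjectured that a self-map of a manifold $M$ with $\dim M\geq 2$ is an isometry as soon as it preserves one distance $r\in(0,\conv(M))$.
They proved this for two-point homogeneous spaces, when the map is continuous or surjective and preserves some $r<\frac23\conv(M)$ in both directions.
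The following will be established.
\begin{itemize}
\item If $\ep$ is admissible for $M$, then every bijection from $M$ onto a manifold that preserves the relation $d(x,y)<\ep$ in both directions is an isometry (see Theorem \ref{thm:rigid}).
\item The conjecture of Mainkar and Schmidt holds for bijections preserving $r$ in both directions when $r$ is small; for compact $M$, it suffices that $r<\conv(M)/36$ (see Corollary \ref{cor:Aleks}).
\item For arbitrarily small $\ep$, there are Finsler spheres that have the same relation $R_\ep$ as the round sphere but are not isometric to it (see Example \ref{eg:Finsler}).
\end{itemize}
We do not treat non-bijective maps, nor the full range $r<\conv(M)$, and the constants $10^9$ and $18$ have not been optimized.

The idea of the proof is as follows.
A bijection preserving $R_\ep$ is smooth wherever the injectivity radius is large compared with $\ep$.
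Its failure to be an isometry is then a field $q$ of quadratic forms, which is invariant under the time-$\ep$ map of the geodesic flow.
Inside the ball given by (A1), every unit vector can be moved to a zero of $q$ by following geodesics for integer multiples of $\ep$ and making four very small turns.
This bounds $q$ on one ball by a small multiple of its supremum on a larger ball.
A quadratic form is controlled by its values on a spherical cap, which gives a reverse inequality.
Hence $q$ vanishes on a ball, and the vanishing spreads over $M$ along minimizing geodesics.

Let us fix the remaining notation.
We denote by $B(x,r)$ and $\bar B(x,r)$ the open and the closed ball; the second is the closure of the first, and their difference is a null set.
For $A\subseteq M$, we set $A_r:=\{y: d(y,A)<r\}$.
The unit tangent bundle is $\pi:SM\to M$, the geodesic with initial vector $v$ is $\gamma_v$, and $\phi_tv:=\gamma_v'(t)$.
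For standard facts on cut loci and comparison geometry, see \cite{Pe}.

As in \cite{JN}, an \emph{operator system} is a self-adjoint subspace of some $\CL(H)$, not necessarily unital, with the induced matrix norms and matrix cones.
An \emph{isomorphism} is a completely isometric complete order isomorphism.
If $S$ is a complete operator system spanned by its cone, then its \emph{dual} $S^\rd$ is the space $S^*$ with the dual matrix cones and the matrix norm
$$f\mapsto \sup\{\|f^{(m)}(u)\|: m\in\BN;\ u\in M_m(S)_+;\ \|u\|\leq 1\}.$$

\section{Preliminaries: Two lemmas on balls}

\begin{lem}\label{lem:twins}
Let $M$ be a manifold with $\diam M>2r>0$, and let $x,y\in M$.
If
$$\max\{d(z,x),r\}=\max\{d(z,y),r\}\qquad (z\in M),$$
then $x=y$.
In particular, $\bar B(x,r)=\bar B(y,r)$ implies $x=y$.
\end{lem}
\begin{proof}
Pick $z$ with $d(z,x)>r$.
On a minimizing geodesic from $z$ to $x$, pick $z'\neq z$ with $d(z',x)>r$.
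Then
$$d(z,y)=d(z,x)=d(z,z')+d(z',x)=d(z,z')+d(z',y).$$
Thus, the segment from $z$ to $z'$ extends to minimizing geodesics of the same length ending at $x$ and at $y$, and so $x=y$.
For the last statement, note that $\max\{d(z,x),r\}=r+d(z,\bar B(x,r))$.
\end{proof}

\begin{defn}
A homeomorphism $F:M\to N$ between manifolds is called an \emph{$\ep$-homeomorphism} if $F(\bar B(x,\ep))=\bar B(Fx,\ep)$ for every $x\in M$.
\end{defn}

\begin{lem}\label{lem:cont}
Let $M$ and $N$ be manifolds with $\diam M>4\ep$.
If a bijection $F:M\to N$ preserves, in both directions, either the relation $d<\ep$ or the relation $d\leq\ep$, then $F$ is an $\ep$-homeomorphism.
\end{lem}
\begin{proof}
We may assume $\ep=1$.
By composing the relation with itself, we see that $F$ preserves $d<k$ (respectively, $d\leq k$) in both directions for all $k\in\BN$.
Hence, $F$ and $F^{-1}$ preserve bounded sets.
It suffices to show that $F$ is continuous.
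Indeed, $F$ is then proper, hence a homeomorphism, and it respects closures of balls.
So, suppose that $x_j\to x$ and $Fx_j\to Fx'$.
We need to verify $x=x'$.

Consider first the relation $d<1$.
If $d(z,x)<2$, choose $y$ with $d(z,y)<1$ and $d(y,x)<1$.
Then $d(Fz,Fy)<1$ and $d(Fy,Fx')\leq 1$, which gives $d(z,x')<2$.
Conversely, if $d(z,x')<2$, then $d(Fz,Fx_j)<2$ eventually, and so $d(z,x)\leq 2$.
Thus, $\bar B(x,2)=\bar B(x',2)$, and Lemma \ref{lem:twins} applies.

Consider next the relation $d\leq 1$.
If $d(z,x)<1$, then $d(Fz,Fx')\leq 1$.
Hence, $\bar B(x,1)\subseteq \bar B(x',1)$.
The same argument for $F^{-1}$ gives $\bar B(Fx',1)\subseteq \bar B(Fx,1)$.
Thus, $\bar B(x,1)=\bar B(x',1)$, and Lemma \ref{lem:twins} applies again.
\end{proof}

\section{From operator systems to $\ep$-homeomorphisms}\label{sec:os}

In order to treat stabilizations at the same time, we allow a multiplicity.
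Let $K$ be a non-zero separable Hilbert space and $H:=L^2(M;K)$, on which $L^\infty(M)$ acts by multiplication.
Denote by $E(M,\ep;K)$ the norm closure of $E(M,\ep)\otimes\CK(K)$ in $\CK(H)$, and by $V(M,\ep;K)$ its weak$^*$-closure in $\CL(H)$.
Since $C_c(R_\ep)$ is dense in $L^2(R_\ep)$, the space $E(M,\ep;K)$ contains every Hilbert--Schmidt operator whose kernel vanishes off $R_\ep$.
Consequently, for Borel sets $A,B\subseteq M$,
\begin{equation}\label{eqt:sep}
1_B\,V(M,\ep;K)\,1_A=\{0\}\quad\text{if and only if}\quad (B\times A)\cap R_\ep \text{ is null}.
\end{equation}
For a closed subspace $X\subseteq H$, let $\supp X$ be the complement of the largest open set on which all elements of $X$ vanish almost everywhere.
Square brackets will denote closed linear spans.

\begin{lem}\label{lem:V}
Put $E:=E(M,\ep;K)$ and $V:=V(M,\ep;K)$.

\smnoind
(a) $1\in V$, and $E^{**}=V$ as operator systems.

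\smnoind
(b) $[VX]=L^2((\supp X)_\ep;K)$ for every non-zero closed subspace $X\subseteq H$.

\smnoind
(c) Let $N$ be a manifold and $K'$ a non-zero separable Hilbert space.
Every isomorphism from $V$ onto $V(N,\ep;K')$, or from $E$ onto $E(N,\ep;K')$, is implemented by a unitary.
\end{lem}
\begin{proof}
(a) As $\CK(H)^{**}=\CL(H)$, we have $E^{**}=V$ as operator spaces.
The matrix cones of $E^{**}$ are the weak$^*$-closures of those of $E$ (see \cite[Corollary 3.7(b)]{JN}).
Since $K$ can be replaced by $K^n$, it suffices to show that $1\in V$ and that $E_+$ is weak$^*$-dense in $V\cap\CL(H)_+$.

Fix $x_0\in M$, and finite rank projections $p_j$ increasing to $1_K$.
Partition $B(x_0,j)$ into finitely many Borel sets of diameter less than $1/j$.
Let $e_j$ be the projection onto the span of their indicator functions, tensored with $p_j$.
Then $e_j\to 1$ strongly, and $e_j\in E$ for large $j$.
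In particular, $1\in V$.

Let $y$ be a self-adjoint contraction with kernel in the algebraic tensor product $C_c(R_\ep)\otimes \CK(K)$.
For large $j$, the kernel of $e_jye_j$ vanishes off $R_\ep$.
Hence, $1-y$ is the weak$^*$-limit of the elements $e_j(1-y)e_j\in E_+$.
By Goldstine's theorem, such $y$ are weak$^*$-dense among the self-adjoint contractions of $V$.
This gives the required density.

\smnoind
(b) The inclusion $\subseteq$ is clear.
Suppose that $x\in\supp X$ and $d(x,y)<\ep$.
Choose open neighborhoods $O_x$ and $O_y$ with $O_y\times O_x\subseteq R_\ep$, as well as $\xi\in X$ with $1_{O_x}\xi\neq 0$.
For each $\zeta\in L^2(O_y;K)$, the operator $\langle\cdot,1_{O_x}\xi\rangle\zeta$ belongs to $E$.
Thus, $L^2(O_y;K)\subseteq VX$, and the opposite inclusion follows.

\smnoind
(c) By part (a), we only need to consider an isomorphism $\Phi:V\to V':=V(N,\ep;K')$.
It is unital, because $1$ is the largest positive contraction.

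If $X\neq\{0\}$ is invariant under $V$, then part (b) gives $X=L^2((\supp X)_\ep;K)$.
Hence, $\supp X$ is open and closed, and $X=H$.
Thus, $C^*(V)$ is irreducible.
As it contains a non-zero compact operator, it has $\CK(H)$ as its smallest non-zero closed ideal.
Since $V\cap\CK(H)\neq\{0\}$, no proper quotient map of $C^*(V)$ is injective on $V$.
Therefore, $C^*(V)$ is the $C^*$-envelope of $V$ (see \cite{Ha}), and the same holds for $V'$.
Consequently, $\Phi$ extends to a $^*$-isomorphism from $C^*(V)$ onto $C^*(V')$.
This extension sends the compact operators onto the compact operators, and so it is spatial.
\end{proof}

\begin{prop}\label{prop:point}
Suppose that $\diam M>2\ep$ and that $U$ is a unitary with $UV(M,\ep;K)U^*=V(N,\ep;K')$.
Then there is an $\ep$-homeomorphism $F:M\to N$, preserving null sets in both directions, such that
$$UfU^*=f\circ F^{-1}\qquad (f\in L^\infty(M)).$$
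\end{prop}
\begin{proof}
Set $V:=V(M,\ep;K)$.
By Lemma \ref{lem:V}(b), we have $[V[VX]]=L^2((\supp X)_{2\ep};K)$.
This equals $H$ for all $X\neq\{0\}$ if and only if $\diam M\leq 2\ep$.
Hence, $\diam N>2\ep$ as well.

The projections onto the spaces $[VX]$ belong to $L^\infty(M)$, and they include $1_{B(z,r)}$ for all $z\in M$ and $r>\ep$.
By Lemma \ref{lem:twins}, countably many of these balls separate the points of $M$, and so they generate the Borel $\sigma$-algebra (see \cite[\S 14]{Ke}).
Thus, these projections generate $L^\infty(M)$ as a von Neumann algebra.
The same holds for $N$.
Therefore, $\theta(f):=UfU^*$ defines a normal $^*$-isomorphism from $L^\infty(M)$ onto $L^\infty(N)$.
By von Neumann's point realization theorem (see \cite[\S 15]{Ke}), one has $\theta(f)=f\circ T^{-1}$, where $T$ is a Borel isomorphism between conull subsets of $M$ and $N$ that preserves null sets in both directions.

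In both $M\times M$ and $N\times N$, the set $\{d>\ep\}$ is a countable union of open rectangles, and the set $\{d=\ep\}$ is null.
By applying \eqref{eqt:sep} to these rectangles, we see that $T\times T$ carries $R_\ep$ onto $R_\ep$ up to a null set.
Fubini's theorem now gives a conull Borel set $M_1\subseteq M$ with
\begin{equation}\label{eqt:balls}
\theta(1_{B(x,\ep)})=1_{B(Tx,\ep)}\qquad (x\in M_1).
\end{equation}

Let $M\cup\{\infty\}$ be the one-point compactification, where $\infty$ is isolated if $M$ is compact.
Define $\beta_M:M\cup\{\infty\}\to L^\infty(M)$ by $\beta_M(x):=1_{B(x,\ep)}$ and $\beta_M(\infty):=0$.
This map is weak$^*$-continuous by dominated convergence, and is injective by Lemma \ref{lem:twins}.
Hence, it is a homeomorphism onto its compact image.
As $M_1$ and $T(M_1)$ are dense, Relation \eqref{eqt:balls} shows that $\theta$ sends the image of $\beta_M$ onto that of $\beta_N$.
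Thus, $F:=\beta_N^{-1}\circ\theta\circ\beta_M|_M$ is a homeomorphism from $M$ onto $N$ that agrees with $T$ on $M_1$.

Since $F(M\setminus M_1)=N\setminus T(M_1)$ is null, $F$ preserves null sets in both directions and induces $\theta$.
Finally, the open sets $F(B(x,\ep))$ and $B(Fx,\ep)$ agree almost everywhere, for every $x\in M$.
They therefore have the same closure.
\end{proof}

\section{Smoothness of $\ep$-homeomorphisms}

\emph{In this section and the next two, we rescale the metrics so that $\ep=1$.
We fix a $1$-homeomorphism $F:M\to N$, where $n:=\dim M\geq 2$.}
Note that $\dim N=n$.

A pair $(x,y)$ will be called \emph{regular} if $d(x,y)=1$ and $y$ is not in the cut locus of $x$.
In this case, $y=\gamma_v(1)$ for a unique $v\in S_xM$, which depends smoothly on the pair.
Moreover, $d$ is smooth near $(x,y)$, and its gradient at $(x,y)$ is $(-v,\phi_1v)$.

A vector $v\in SM$ will be called \emph{long} if $\gamma_v$ is minimizing on $[0,t]$ for some $t>2$.
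The long vectors form an open set, because the cut time is continuous.

\begin{lem}\label{lem:long}
Let $v\in S_xM$ be long, and set $y:=\gamma_v(1)$.

\smnoind
(a) Both $(x,y)$ and $(Fx,Fy)$ are regular.
For $(x',y')$ near $(x,y)$, one has $d(x',y')=1$ if and only if $d(Fx',Fy')=1$.

\smnoind
(b) Define $Gv\in S_{Fx}N$ by $\gamma_{Gv}(1)=Fy$.
Then $G$ is a continuous injection on the set of long vectors.

\smnoind
(c) If $F$ is smooth near $x$ and near $y$, then there is $c\in\BR$ with
$$dF_x^*(Gv)=c\,v\qquad\text{and}\qquad dF_y^*(\phi_1Gv)=c\,\phi_1v.$$
\end{lem}
\begin{proof}
(a) Clearly, $(x,y)$ is regular.
The point $z:=\gamma_v(2)$ lies on the boundary of $\bar B(x,2)$, and $F(\bar B(x,2))=\bar B(Fx,2)$.
Hence, $d(Fx,Fz)=2$.
Since $Fy$ is within distance $1$ of both $Fx$ and $Fz$, it is the midpoint of a minimizing geodesic between them.
Thus, $(Fx,Fy)$ is regular.
Near a regular pair, $\{d=1\}$ is the boundary of $\{d\leq 1\}$, and this gives the second statement.

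\smnoind
(b) This follows from part (a) and the fact that $F$ is a homeomorphism.

\smnoind
(c) The function $d\circ(F\times F)$ is smooth near $(x,y)$, and is constant on the hypersurface $\{d=1\}$.
So its gradient is a multiple of $(-v,\phi_1v)$.
\end{proof}

The last step of the next proof uses the classical principle that topological equivalences of webs are smooth (cf.\ \cite{DJ}).

\begin{prop}\label{prop:smooth}
If all unit vectors based in $\bar B(x,1)$ are long, then $F$ is a diffeomorphism near $x$.
\end{prop}
\begin{proof}
For $y\in\bar B(x,1)$, the map $G:S_yM\to S_{Fy}N$ is a homeomorphism, by invariance of domain.
Let us say that a finite family in $S_yM$ is in \emph{general position} if any $n$ or fewer of its members are linearly independent, and so are their images under $G$.
Such a family can always be enlarged, since one only has to avoid finitely many closed nowhere dense sets.

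We claim that for each $v\in S_xM$, there are smooth functions $a$ near $x$ and $b$ near $Fx$, as well as a homeomorphism $m$ between open intervals around $0$, such that
\begin{itemize}
\item $a(x)=b(Fx)=0$, and $b\circ F=m\circ a$ near $x$;
\item $\nabla a(x)$ and $\nabla b(Fx)$ are non-zero multiples of $v$ and $Gv$, respectively.
\end{itemize}
Indeed, set $y:=\gamma_v(1)$ and $w:=-\phi_1v$.
Choose $w_1,\dots,w_{n-1}\in S_yM$ such that $w,w_1,\dots,w_{n-1}$ are in general position, and put $y_j:=\gamma_{w_j}(1)$.
The unit spheres centered at the $y_j$ meet transversally at $y$.
Near $y$, their intersection is a smooth embedded curve $\sigma$ with $\sigma(0)=y$ and $\langle\sigma'(0),w\rangle\neq0$.
Likewise, the unit spheres centered at the $Fy_j$ intersect near $Fy$ in a smooth embedded curve $\tau$ with $\tau(0)=Fy$ and $\langle\tau'(0),Gw\rangle\neq0$.
By Lemma \ref{lem:long}(a), there is a local homeomorphism $m$ with $F\circ\sigma=\tau\circ m$.
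Since $w$ points from $y$ to $x$ and $Gw$ points from $Fy$ to $Fx$, the implicit function theorem defines $a$ and $b$ through
$$d\big(p,\sigma(a(p))\big)=1\qquad\text{and}\qquad d\big(p',\tau(b(p'))\big)=1.$$
Their gradients are as claimed, and Lemma \ref{lem:long}(a) gives $b\circ F=m\circ a$.

Now, take $v_0,\dots,v_n\in S_xM$ in general position, and let $a_i$, $b_i$ and $m_i$ be given by the claim.
Then $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ are smooth charts, in which $F$ becomes $m_1\times\cdots\times m_n$.
Write $a_0=A(a_1,\dots,a_n)$ and $b_0=C(b_1,\dots,b_n)$.
By general position, none of the first partial derivatives of $A$ or $C$ vanishes near $0$.
Moreover,
\begin{equation}\label{eqt:web}
m_0\big(A(t_1,\dots,t_n)\big)=C\big(m_1(t_1),\dots,m_n(t_n)\big)
\end{equation}
for all $t_i$ in a small open interval $I$ around $0$.

Set $t_3=\dots=t_n=0$, and suppress these variables.
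The monotone function $m_1$ is differentiable almost everywhere.
Fix a point $s$ of differentiability so close to $0$ that the open interval $J:=A(\{s\}\times I)$ contains $0$.
It follows from \eqref{eqt:web} that $m_0$ is differentiable at every $r=A(s,t)\in J$, with
$$m_0'(r)=m_1'(s)\,\frac{\partial_1C(m_1(s),m_2(t))}{\partial_1A(s,t)}.$$
Here, $t$ is a smooth function of $r$, while $m_2(t)$ is a smooth function of $m_0(r)=C(m_1(s),m_2(t))$.
Hence, $m_0$ solves a differential equation with smooth right hand side, and so it is smooth on $J$.
Its derivative has no zero, because $m_1'(s)=0$ would make $m_0$ constant.
By restricting \eqref{eqt:web} to the coordinate axes, we conclude that each $m_i$ is a diffeomorphism near $0$.
\end{proof}

Wherever $F$ is a local diffeomorphism, we define quadratic forms on the tangent spaces by
$$Q(v):=|(dF^*)^{-1}v|^2\qquad\text{and}\qquad q(v):=Q(v)-|v|^2.$$
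Thus, $dF_x$ is isometric if and only if $q$ vanishes on $T_xM$.
Suppose that $v$ is long and that $F$ is a diffeomorphism near $\gamma_v(0)$ and $\gamma_v(1)$.
Then $c\neq 0$ in Lemma \ref{lem:long}(c), and $Q(v)=c^{-2}=Q(\phi_1v)$.
In other words,
\begin{equation}\label{eqt:inv}
q(\phi_1v)=q(v).
\end{equation}

\section{Rigidity for complete manifolds}

In this section, we assume that (A1) holds with $\ep=1$.
Put $L:=10^7$ and $\Lambda:=100L$.
By Proposition \ref{prop:smooth}, $F$ is a diffeomorphism on $B(o,\Lambda-1)$.
All geodesics in the next two lemmas stay in this ball, so that \eqref{eqt:inv} can be iterated along them.

\begin{lem}\label{lem:comp}
Consider a geodesic triangle with vertices in $\bar B(o,6L)$.
Let $\alpha$ be its angle at a vertex that is distinct from the other two, and let $\alpha_0$ be the corresponding angle of the Euclidean triangle with the same side lengths.
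Then $\sin^2(\alpha/2)$ and $\cos^2(\alpha/2)$ differ from $\sin^2(\alpha_0/2)$ and $\cos^2(\alpha_0/2)$, respectively, by a factor of at most $2$.
\end{lem}
\begin{proof}
The minimizing geodesics from a vertex to the opposite side have length at most $24L$ and lie in $\bar B(o,30L)$.
Hence, the Hessian comparison theorem applies to the distance from a vertex.
It yields the usual angle comparison: $\alpha$ lies between the corresponding angles in the model planes of curvature $-\Lambda^{-2}$ and $\Lambda^{-2}$.
In a model plane, the angle $\bar\alpha$ opposite to $a$ in a triangle with sides $a,b,c$ and semi-perimeter $\rho$ satisfies
$$\sin^2\frac{\bar\alpha}2=\frac{\mathrm{sn}(\rho-b)\,\mathrm{sn}(\rho-c)}{\mathrm{sn}(b)\,\mathrm{sn}(c)},\qquad
\cos^2\frac{\bar\alpha}2=\frac{\mathrm{sn}(\rho)\,\mathrm{sn}(\rho-a)}{\mathrm{sn}(b)\,\mathrm{sn}(c)}.$$
Here, $\mathrm{sn}(t)$ is $\Lambda\sinh(t/\Lambda)$, $t$ or $\Lambda\sin(t/\Lambda)$, according to the curvature.
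It remains to note that $0.99t\leq \mathrm{sn}(t)\leq 1.01t$ when $0\leq t\leq 18L$.
\end{proof}

Let $\mu(R)$ be the maximum of $|q|$ on the unit vectors based in $\bar B(o,R)$.
Since $q$ is a quadratic form on each tangent space,
\begin{equation}\label{eqt:lip}
|q(v)-q(w)|\leq 2\mu(R)\,|v-w|\qquad (x\in\bar B(o,R);\ v,w\in S_xM).
\end{equation}

\begin{lem}\label{lem:est}
Let $z\in \bar B(o,L)$ and $v\in S_zM$.

\smnoind
(a) $|q(\phi_tv)-q(v)|\leq 12L^{-1/2}\mu(3L)$ for all $t\in[0,1)$.

\smnoind
(b) There exist $u\in S_zM$ and $t\in[0,1)$ with $|u-v|\leq 2/L$ and $q(\phi_tu)=0$.

\smnoind
(c) $\mu(3L)\leq 210\,\mu(L)$.
\end{lem}
\begin{proof}
(a) Put $s:=1-t$ and $y:=\gamma_v(2L-s)$.
The sphere of radius $L$ around $z$ is connected, because $n\geq 2$.
On it, the function $d(\cdot,y)$ takes the value $L-s$ at $\gamma_v(L)$ and the value $3L-s$ at $\gamma_v(-L)$.
Hence, there is $p$ with $d(z,p)=d(p,y)=L$.
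Let $v_1\in S_zM$ point to $p$, and let $v_2\in S_pM$ point to $y$.

In the Euclidean triangle with sides $L$, $L$ and $2L-s$, the base angles $\alpha_0$ satisfy $\sin^2(\alpha_0/2)=s/(4L)$, and the third angle $\beta_0$ satisfies $\cos^2(\beta_0/2)\leq s/L$.
Thus, Lemma \ref{lem:comp} gives
$$|v-v_1|+|\phi_Lv_1-v_2|+|\phi_Lv_2-\phi_{2L-s}v|\leq(\sqrt2+2\sqrt2+\sqrt2)L^{-1/2}\leq 6L^{-1/2}.$$
On the other hand, \eqref{eqt:inv} implies
$$q(\phi_Lv_1)=q(v_1),\qquad q(\phi_Lv_2)=q(v_2),\qquad q(\phi_{2L-s}v)=q(\phi_tv).$$
As $z,p,y\in\bar B(o,3L)$, the conclusion follows from \eqref{eqt:lip}.

\smnoind
(b) Put $x:=\gamma_v(L)$ and $b:=d(z,\cdot)$.
The function $h:=b\circ F^{-1}$ is smooth near $D:=\bar B(Fx,1)=F(\bar B(x,1))$.
It satisfies
$$h(Fx)=L,\qquad {\max}_D\, h=L+1,\qquad |\nabla h(Fp)|^2=Q(\nabla b(p)).$$
If $|\nabla h|>1$ throughout $D$, then the unit speed gradient curve starting from $Fx$ stays in $D$ up to time $1$, and $h$ increases by more than $1$ along it.
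If $|\nabla h|<1$ throughout $D$, then $h$ increases by less than $1$ along every minimizing geodesic from $Fx$ to a point of $D$.
Both are impossible.
Since $D$ is connected, there is $p\in\bar B(x,1)$ with $q(\nabla b(p))=0$.

Write $\nabla b(p)=\phi_ru$, where $u\in S_zM$ and $r=d(z,p)\geq L-1$.
If $t$ is the fractional part of $r$, then $q(\phi_tu)=0$ by \eqref{eqt:inv}.
The Euclidean comparison angle $\alpha_0$ of the triangle $z,x,p$ at $z$ satisfies $\sin^2(\alpha_0/2)\leq 1/(4Lr)$.
Therefore, Lemma \ref{lem:comp} gives $|u-v|^2\leq 2/(Lr)\leq 4/L^2$.

\smnoind
(c) Suppose that $L<d(y,o)\leq 3L$.
Let $u\in S_yM$ point to $o$, and put $k:=\lceil d(y,o)\rceil\leq 3L$.
If $w\in S_yM$ makes an angle at most $1/10$ with $u$, then Lemma \ref{lem:comp} implies
$$d(\gamma_w(k),o)\leq d(\gamma_w(k),\gamma_u(k))+1\leq \sqrt2\,k/10+1\leq L.$$
Hence, $|q(w)|=|q(\phi_kw)|\leq\mu(L)$ for all such $w$.

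For a unit vector $u'$ orthogonal to $u$, we can write
$$q(u\cos\theta+u'\sin\theta)=q(u)+A\sin^2\theta+C\sin2\theta.$$
The values at $\theta=0$ and $\theta=\pm1/10$ give $|A|\leq 2\mu(L)/\sin^2(1/10)\leq 201\mu(L)$ and $|C|\leq\mu(L)/\sin(1/5)\leq 6\mu(L)$.
Thus, $|q|\leq 210\,\mu(L)$ on $S_yM$.
\end{proof}

The next lemma uses no bound on the geometry of $M$ or $N$.

\begin{lem}\label{lem:spread}
Let $R\geq 3$.
If $F$ is smooth with isometric differential on $B(o,R)$, then the same is true on $B(o,R+1)$.
\end{lem}
\begin{proof}
Let $W$ be the open set of long vectors $w$ with $\gamma_w(1)\in B(o,R)$.
If $R\leq d(y,o)<R+1$, then $W$ contains the initial vector of a minimizing geodesic from $y$ to $o$.
So it suffices to consider $F$ on the open set $\pi(W)$.

Take $w\in W$, and set $y:=\pi(w)$ and $x:=\gamma_w(1)$.
By Lemma \ref{lem:long}(a), the balls $\bar B(y,1)$ and $\bar B(Fy,1)$ have smooth boundaries near $x$ and $Fx$, with outer unit normals $\phi_1w$ and $\phi_1Gw$.
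Since $F$ sends the first ball onto the second and is an isometry near $x$, we have
\begin{equation}\label{eqt:normal}
\phi_1Gw=dF_x(\phi_1w).
\end{equation}
Hence, $G$ is smooth on $W$.
As $F\circ\pi=\pi\circ G$ and $\pi$ is a submersion, $F$ is smooth on $\pi(W)$.

By \eqref{eqt:normal}, the constant in Lemma \ref{lem:long}(c) equals $1$.
Thus, $dF_y^*(Gw)=w$ for all $w$ in the non-empty open subset $W\cap S_yM$ of $S_yM$.
This shows that $dF_y^*$ is surjective, hence invertible, and that $q$ vanishes on $W\cap S_yM$.
Being a quadratic form, $q$ vanishes on $T_yM$.
\end{proof}

\begin{thm}\label{thm:A1}
If $M$ satisfies (A1) with $\ep=1$, then $F$ is an isometry.
\end{thm}
\begin{proof}
Let $v$ be a unit vector based in $\bar B(o,L)$, and let $u$ and $t$ be as in Lemma \ref{lem:est}(b).
By \eqref{eqt:lip} and Lemma \ref{lem:est}(a),
$$|q(v)|\leq|q(v)-q(u)|+|q(u)-q(\phi_tu)|\leq 13L^{-1/2}\mu(3L).$$
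Lemma \ref{lem:est}(c) now gives $\mu(L)\leq 2730L^{-1/2}\mu(L)$.
Since $L^{1/2}>3000$, we obtain $\mu(L)=0$.
By Lemma \ref{lem:spread} and induction, the bijection $F$ is a local isometry everywhere.
Hence, it is an isometry.
\end{proof}

\section{A better scale for compact manifolds}

For compact manifolds, the curvature bound can be removed by an $L^2$-argument, in the spirit of the energy estimates of tensor tomography.
We need two facts about the convexity radius of a compact manifold (see \cite{Di}):
\begin{itemize}
\item $\inj(M)\geq 2\conv(M)$;
\item if $J$ is a normal Jacobi field along a unit speed geodesic and $J(0)=0$, then $|J|$ is non-decreasing on $[0,\conv(M))$.
\end{itemize}

Let $X$ be the generator of the geodesic flow, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the Liouville measure on $SM$.
We identify the contact hyperplane at $v\in SM$ with the space of normal Jacobi fields $Y$ along $\gamma_v$.
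For a smooth function $u:SM\to\BC$, the horizontal and vertical gradients take values in the complexification of $v^\perp$, and are defined by
$$du(Y)=\langle\nh u(v),Y(0)\rangle+\langle\nv u(v),Y'(0)\rangle.$$
The standard commutator formula $\mathrm{div}^{\mathrm h}\nv-\mathrm{div}^{\mathrm v}\nh=(n-1)X$ (see \cite[\S 2]{PSU}) gives, after integration by parts,
\begin{equation}\label{eqt:comm}
2\,|\IM(\nv u,\nh u)|=(n-1)\,|(Xu,u)|.
\end{equation}
Let $J^u_v$ be the Jacobi field along $\gamma_v$ with initial value $\nv u(v)$ and initial derivative $-\nh u(v)$.
Then $du(Y)$ is the Wronskian $\langle J^u_v,Y'\rangle-\langle (J^u_v)',Y\rangle$, which may be evaluated at any time.
By taking fields $Y$ with $Y(t)=0$, we obtain
\begin{equation}\label{eqt:Jac}
J^u_v(t)=\nv(u\circ\phi_{-t})(\phi_tv).
\end{equation}

\begin{prop}\label{prop:Killing}
Let $M$ be compact with $n\geq 2$ and $\conv(M)>18$.
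If $P$ is a smooth field of quadratic forms on $M$ with $P\circ\phi_1=P$ on $SM$, then $XP=0$.
\end{prop}
\begin{proof}
Put $f:=XP$ and $\ell:=\inj(M)>36$.
On each fibre, $f$ is a cubic form, and hence a sum of spherical harmonics of degrees $1$ and $3$.
Thus, $\|\nv f\|^2\leq 3(n+1)\|f\|^2$.
Moreover, $f\circ\phi_1=f$.
Define
$$f_k:=\int_0^1e^{-2\pi \ri kt}f\circ\phi_t\,dt\qquad(k\in\BZ).$$
Then $f_k\circ\phi_t=e^{2\pi \ri kt}f_k$, and $f_0=P\circ\phi_1-P=0$.

A normal Jacobi field $J$ on $[0,1]$ is the sum of one vanishing at $0$ and one vanishing at $1$.
The monotonicity recalled above gives $|J(t)|\leq|J(0)|+|J(1)|$ for $t\in[0,1]$.
If we apply this to $J^f_v$, and use \eqref{eqt:Jac} together with the invariance of the Liouville measure, we get $\|\nv(f\circ\phi_{-t})\|\leq 2\|\nv f\|$.
By Parseval's identity,
\begin{equation}\label{eqt:upper}
{\sum}_k\|\nv f_k\|^2\leq 4\|\nv f\|^2\leq 12(n+1){\sum}_k\|f_k\|^2.
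\end{equation}

Next, fix $k\neq0$, and set $u:=f_k$ and $J:=J^u_v$.
The quantity $\IM\langle J,J'\rangle$ is constant in $t$.
Since $\gamma_v$ is minimizing on $[0,\ell]$, its index form is non-negative on $\chi J$ for every smooth $\chi:[0,\ell]\to\BC$ that vanishes at both ends.
After an integration by parts, this reads
$$\int_0^\ell|\chi'|^2|J|^2\,dt\ \geq\ 2\IM\langle J,J'\rangle\int_0^\ell\IM(\chi'\bar\chi)\,dt.$$
The two choices $\chi(t)=e^{\pm2\pi \ri t/\ell}-1$ give
$$\frac{\pi}{\ell^2}\int_0^\ell|J|^2\,dt\ \geq\ \big|\IM\langle\nv u(v),\nh u(v)\rangle\big|.$$
By \eqref{eqt:Jac}, we have $|J(t)|=|\nv u(\phi_tv)|$.
Integrating over $SM$ and using \eqref{eqt:comm}, with $Xu=2\pi \ri ku$, we obtain
$$\|\nv f_k\|^2\geq(n-1)\,\ell\,|k|\,\|f_k\|^2.$$
As $(n-1)\ell>12(n+1)$ and $f_0=0$, Relation \eqref{eqt:upper} forces $f=0$.
\end{proof}

\begin{thm}\label{thm:A2}
If $M$ satisfies (A2) with $\ep=1$, then $F$ is an isometry.
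\end{thm}
\begin{proof}
All unit vectors are long, and so $F$ is a diffeomorphism by Proposition \ref{prop:smooth}.
By \eqref{eqt:inv} and Proposition \ref{prop:Killing}, the function $Q(v)=\langle(dF^*dF)^{-1}v,v\rangle$ is invariant under the geodesic flow.

Suppose that $Q$ attains its maximum $\lambda$ on $SM$ at $v$.
Then it attains this maximum at every $\phi_tv$.
Hence, $\phi_tv$ is an eigenvector of $dF^*dF$ with eigenvalue $1/\lambda$.
The curve $F\circ\gamma_v|_{[0,1]}$ therefore has length $\lambda^{-1/2}$.
By Lemma \ref{lem:long}(a), its ends are at distance $1$.
Thus, $\lambda\leq1$, which means that $dF^{-1}$ is contractive everywhere.

Now, let $w\in SM$ be arbitrary.
The curve $F^{-1}\circ\gamma_{Gw}|_{[0,1]}$ has speed at most $1$ and joins $\gamma_w(0)$ to $\gamma_w(1)$.
It must be $\gamma_w|_{[0,1]}$.
Consequently, $dF(w)=Gw$ is a unit vector.
\end{proof}

\section{The reconstruction theorem}

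We return to a general $\ep$.
Observe that $\diam M>4\ep$ whenever $\ep$ is admissible for $M$.
Hence, Lemma \ref{lem:cont}, together with Theorems \ref{thm:A1} and \ref{thm:A2}, gives the following.

\begin{thm}\label{thm:rigid}
Let $M$ and $N$ be manifolds with $\dim M\geq2$, and let $\ep$ be admissible for $M$.
If a bijection $F:M\to N$ preserves, in both directions, either the relation $d<\ep$ or the relation $d\leq\ep$, then $F$ is an isometry.
\end{thm}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be manifolds with $\dim M\geq2$, and let $\ep$ be admissible for $M$.

\smnoind
(a) The following statements are equivalent.
\begin{enumerate}[label=\ \ R\arabic*).]
\item $M$ and $N$ are isometric.
\item $E(M,\ep)\cong E(N,\ep)$.
\item $E(M,\ep)^\rd\cong E(N,\ep)^\rd$ (no weak$^*$-continuity is assumed).
\item $E(M,\ep)^{**}\cong E(N,\ep)^{**}$.
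\item $E(M,\ep)\otimes_{\min}\CK(\ell^2)\cong E(N,\ep)\otimes_{\min}\CK(\ell^2)$.
\end{enumerate}

\smnoind
(b) The isomorphisms from $E(M,\ep)$ onto $E(N,\ep)$ are precisely the maps $a\mapsto UaU^*$ with
$$U\xi=m\cdot(\xi\circ F^{-1})\qquad(\xi\in L^2(M)),$$
where $F:M\to N$ is an isometry and $m\in L^\infty(N;\BT)$.
The isomorphism determines $F$, and it determines $m$ up to a constant factor.
In particular,
$$\mathrm{Aut}\,E(M,\ep)\cong\big(L^\infty(M;\BT)/\BT\big)\rtimes\Isom(M).$$
\end{thm}
\begin{proof}
(a) Clearly, (R1) implies (R2), and (R2) implies (R3) and (R5).

\smnoind
(R3) $\Rightarrow$ (R4).
If $S$ is a complete operator system whose bidual is unital, then $(S^\rd)^\rd\cong S^{**}$, by Theorem 6.7(a) and Proposition 6.8(c) of \cite{JN}.
Lemma \ref{lem:V}(a) shows that this applies to both $E(M,\ep)$ and $E(N,\ep)$.

\smnoind
(R4) or (R5) $\Rightarrow$ (R1).
Take $K=\BC$ or $K=\ell^2$, respectively.
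By Lemma \ref{lem:V}, there is a unitary $U$ with $UV(M,\ep;K)U^*=V(N,\ep;K)$.
Proposition \ref{prop:point} produces an $\ep$-homeomorphism from $M$ onto $N$, and this is an isometry by Theorem \ref{thm:rigid}.

\smnoind
(b) Conjugation by a unitary of the stated form preserves the class of Hilbert--Schmidt operators whose kernels vanish off $R_\ep$.
Hence, it gives an isomorphism.

Conversely, an isomorphism is implemented by a unitary $U$, by Lemma \ref{lem:V}(c).
This unitary is unique up to a scalar, since $E(M,\ep)$ acts irreducibly.
By Proposition \ref{prop:point} and Theorem \ref{thm:rigid}, there is an isometry $F$ with $UfU^*=f\circ F^{-1}$ for all $f\in L^\infty(M)$, and this relation determines $F$.
The unitary $\eta\mapsto U(\eta\circ F)$ on $L^2(N)$ commutes with the maximal abelian algebra $L^\infty(N)$.
It is therefore the multiplication by some $m\in L^\infty(N;\BT)$.
\end{proof}

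By rescaling $N$, one sees that for admissible $\ep$ and any $\delta>0$, the operator systems $E(M,\ep)$ and $E(N,\delta)$ are isomorphic if and only if $(M,d/\ep)$ and $(N,d/\delta)$ are isometric.

Theorem \ref{thm:rigid} also applies to Aleksandrov's problem in its usual form.

\begin{cor}\label{cor:Aleks}
Let $M$ be a manifold with $\dim M\geq2$ and $\inj(M)>0$.
There is $r_0>0$ such that, for $0<r<r_0$, every bijection $F:M\to M$ satisfying
$$d(x,y)=r\quad\text{if and only if}\quad d(Fx,Fy)=r$$
is an isometry.
If $M$ is compact, one can take $r_0=\conv(M)/36$.
\end{cor}
\begin{proof}
Choose $r_0$ so that $2r$ is admissible and $3r<\inj(M)$ whenever $r<r_0$.
Suppose that $x=\gamma_v(0)$ and $y=\gamma_v(t)$ with $0\leq t\leq2r$.
On the connected sphere of radius $r$ around $x$, the function $d(\cdot,y)$ takes the values $|r-t|\leq r$ and $r+t\geq r$.
Hence, $d(x,y)\leq2r$ if and only if some point is at distance $r$ from both $x$ and $y$.
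Thus, $F$ preserves the relation $d\leq2r$ in both directions, and Theorem \ref{thm:rigid} applies.
\end{proof}

Some restriction on $\ep$ is needed in Theorem \ref{thm:main}, because $E(M,\ep)=\CK(L^2(M))$ when $\ep\geq\diam M$.
The assumption on the dimension is needed in Theorems \ref{thm:rigid} and \ref{thm:main}(b), since every increasing diffeomorphism of $\BR$ that commutes with the translation by $\ep$ preserves $R_\ep$.
Finally, the fact that $q$ is a quadratic form was used in an essential way.
Our last example shows that Theorem \ref{thm:main} does not extend to all the path metric spaces considered in \cite{CvS2}.

\begin{eg}\label{eg:Finsler}
Let $M\subseteq\BR^{n+1}$ be the unit sphere, with $n\geq2$, and let $\ep=2\pi/k$ for an integer $k>72$.
There are smooth reversible Finsler metrics on $M$, arbitrarily close to the round metric but not isometric to it, that have the same relation $R_\ep$.
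Hence, they define the same operator system on $L^2(M)$.
\end{eg}

In fact, identify $T^*M$ with $TM$, and regard $\phi_t$ as the Hamiltonian flow of $H(x,\xi):=|\xi|$ off the zero section.
This flow multiplies $x+\ri\xi/|\xi|$ by $e^{-\ri t}$.
Therefore, the function
$$Z(x,\xi):=|\xi|\,\IM\big((x_1+\ri\xi_1/|\xi|)^k\big)$$
is invariant under $\phi_\ep$, but not under the whole flow.
It is also odd and positively homogeneous of degree one in $\xi$.
Its Hamiltonian flow $\Psi_s$ thus commutes with $\phi_\ep$, with dilations and with $\xi\mapsto-\xi$.

For small $s\neq0$, the function $H\circ\Psi_s$ is the dual norm of a reversible Finsler metric, whose injectivity radius exceeds $\ep$ and whose distance $d_s$ differs from $d$.
Its geodesic flow is $\Psi_s^{-1}\circ\phi_t\circ\Psi_s$, which equals $\phi_\ep$ at time $\ep$.
Hence, $d_s$ and $d$ have the same spheres, and the same balls, of radius $\ep$.
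An isometry from $(M,d_s)$ onto $(M,d)$ would then preserve $R_\ep$ in both directions.
Since $18\ep<\pi/2=\conv(M)$, Theorem \ref{thm:rigid} would make it an isometry of $(M,d)$ as well.
This gives the contradiction that $d_s=d$.

\end{document}
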